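\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\slack}{\operatorname{slack}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fairClu}{\textsc{Fair $(k,p)$-Clustering}}
\newcommand{\fairCen}{\textsc{Fair $k$-Center}}

\title{Fair Clustering Without Violations for a Fixed Number of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bera et al.\ (NeurIPS 2019) approximate fair clustering within a constant factor in every $\ell_p$ norm, but they violate the fairness constraints additively. They ask whether the violation is necessary. We study this question for a constant number of groups, each with a positive lower bound on its share of a cluster.
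\begin{itemize}
\item For $k$-center with disjoint groups, we give a polynomial time, polylogarithmic approximation with \emph{no} violation. The best factor previously known to us for general bounds was $O(k)$.
\item For every $1<p<\infty$, \emph{three} disjoint groups make it NP-hard to achieve even a small polynomial factor without violation. For $k$-means the factor is $k^{1/2-\eps}$. This holds in Euclidean space and under the usual $80\%$ rule.
\item Four overlapping groups make $k$-center NP-hard to approximate within $k^{1-\eps}$.
\end{itemize}
Together with the known $O(\log k)$-approximation for $k$-median, these results determine for every $p$ whether exact fairness has a polylogarithmic or a polynomial price. For disjoint groups, the price is polylogarithmic exactly when $p=1$ or $p=\infty$.
\end{abstract}

\section{Introduction}

In the fair clustering model of Bera et al.~\cite{BCFN} and Bercea et al.~\cite{Bercea}, the points belong to $\ell$ protected groups, and group $i$ must make up between a $\beta_i$ and an $\alpha_i$ fraction of every cluster. The model generalizes the balanced clusterings of Chierichetti et al.~\cite{CKLV}. Both papers give constant factor approximations whose clusters may miss the prescribed bounds by a few points. Bera et al.\ leave open whether an algorithm can meet the bounds exactly and still be nearly optimal.

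The question is most relevant when $\ell$ is a small constant, as it is in applications. In that regime, Dai, Makarychev and Vakilian~\cite{DMV} gave an $O(\log k)$-approximation for $k$-median with no violation. To our knowledge, nothing comparable was known for any other norm, and nothing ruled out a constant factor.

\emph{We show that the answer depends on the norm, and not monotonically. With a fixed number of disjoint groups, the violation can be removed at polylogarithmic cost for $k$-center, as it can for $k$-median. For every norm strictly between the two, including $k$-means, it cannot.}

\textbf{Our results.}
Table~\ref{tab:results} gives the full picture. Theorem~\ref{thm:center} is an algorithm for $k$-center that accepts arbitrary bounds $0<\beta_i\le\alpha_i$. These may depend on the input and may be arbitrarily small or close together. Theorem~\ref{thm:hard} answers the question of~\cite{BCFN} for $k$-means: a bicriteria guarantee is necessary, already for three disjoint groups and for the rule by which~\cite{BCFN} set the bounds in their experiments. Theorem~\ref{thm:overlap} shows that our algorithm cannot be extended to overlapping groups.

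\begin{table}[h]
\centering
\caption{Polynomial time approximability in the $\ell_p$ norm, with no violation, a constant number of groups, and all $\beta_i>0$.}
\label{tab:results}
\smallskip
\begin{tabular}{llll}
\toprule
Groups & $p=1$ & $1<p<\infty$ & $p=\infty$\\
\midrule
disjoint & $O(\log k)$ \cite{DMV} & $k^{\frac12(1-\frac1p)-\eps}$-hard (Thm.~\ref{thm:hard}) & $O(\log^4k\log n)$ (Thm.~\ref{thm:center})\\
overlapping & $O(\log k)$ \cite{DMV} & $k^{1-\frac1p-\eps}$-hard (Thm.~\ref{thm:overlap}) & $k^{1-\eps}$-hard (Thm.~\ref{thm:overlap})\\
\bottomrule
\end{tabular}
\end{table}

We do not settle everything. Whether a \emph{constant} factor is possible in the three polylogarithmic entries remains open. So does $k$-center with disjoint groups when some $\beta_i$ is zero.

\textbf{Our techniques.}
Once the cluster sizes are fixed, fair assignment is a flow problem, so the task is to choose the sizes. Feasibility is then described by exponentially many Hall-type inequalities, in which each group may be counted on its own region of the space. We show that the optimal sizes satisfy these inequalities up to a boundary term, and that this term can be measured in \emph{one} capacitated graph shared by all groups. We replace the graph by a tree cut sparsifier. On the tree, a dynamic program finds sizes that satisfy all the inequalities up to a larger boundary term. Enlarging the radius removes that term.

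For $1<p<\infty$ there is no shared graph. A few points can afford to cross a gap that many points cannot. Conversely, a long path of clusters can relay many points of a common group but only a few points of a rare one. A common group and a rare group can therefore be confined to two different networks, and we use this to encode vertex cover.

\textbf{Comparison with recent works.}
The closest work is~\cite{DMV}, which runs a dynamic program over group counts on a random tree metric. Such embeddings preserve sums of distances, but not maxima or sums of squares. For $k$-center, constant factors without violation are known for special constraints. These include exact preservation of the global proportions~\cite{RS,Bercea}, a common upper bound of $1/2$~\cite{AEKM}, and \emph{pairwise} fairness with an integer ratio~\cite{BCFJ}. For general bounds, the natural LP has integrality gap $\Omega(k)$ even with two groups~\cite{BCFJ}, so Theorem~\ref{thm:center} cannot be obtained by rounding it.

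Vakilian~\cite{Vak} recently gave an $O(\log k)$-approximation for pairwise fair $k$-median and an $O(k\log k)$-approximation for pairwise fair $k$-means. Polynomial hardness was known for pairwise fairness with many overlapping groups~\cite{BCFJMV}. Cheng et al.~\cite{CMSD} prove a constant factor lower bound for fair $k$-means. We know of no earlier super-constant lower bound for a constant number of groups.

\subsection{Other related works}
If the running time may be exponential in $k$, constant factors without violation are known for $k$-median and $k$-means~\cite{BFS}. Exact fair $k$-median with two groups is as hard as soft uniform capacitated $k$-median~\cite{BCFJMV}.

Tree sparsifiers were introduced by R\"acke~\cite{Racke}, and Andreev et al.~\cite{AGGMM} combined them with dynamic programming for a location problem with congestion. We also borrow the sparse partitions of Awerbuch and Peleg~\cite{AP}, and randomized rounding to a nearby terminal in the style of C\u{a}linescu, Karloff and Rabani~\cite{CKR}.

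\section{Preliminaries}

We are given $n$ clients $C$ and a set $F$ of facilities in a metric space with distance $d$. Several clients may share a location. We write $[\ell]=\{1,\dots,\ell\}$, and $x(Q)=\sum_{i\in Q}x_i$ for a vector $x$.

\begin{definition}[\fairClu{} Problem~\cite{BCFN}]
The input also contains an integer $k\ge2$, groups $C_1,\dots,C_\ell\subseteq C$, and bounds $\beta_i,\alpha_i\in[0,1]$. A set $A\subseteq C$ is \emph{fair} if
\[
\beta_i|A|\le|A\cap C_i|\le\alpha_i|A|\qquad\text{for all } i\in[\ell].
\]
A solution consists of a set $S\subseteq F$ with $|S|\le k$ and a map $\phi:C\to S$ all of whose clusters $\phi^{-1}(f)$ are fair. Its value is the $\ell_p$ norm of $(d(c,\phi(c)))_{c\in C}$, and $\OPT$ is the least value. The case $p=\infty$ is \fairCen. We call the groups \emph{disjoint} if they partition $C$.
\end{definition}

A disjoint union of fair sets is fair. Hence a solution exists if and only if $C$ is fair, which we assume. The bounds follow the \emph{$\delta$-rule} if $\beta_i=(1-\delta)r_i$ and $\alpha_i=\min\{1,r_i/(1-\delta)\}$, where $r_i=|C_i|/n$. The $80\%$ rule is $\delta=0.2$.

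Our main results are the following.

\begin{theorem}\label{thm:center}
There is a randomized algorithm for \fairCen{} with disjoint groups and all $\beta_i>0$ that always returns a solution with no violation. With high probability its radius is at most $2^{O(\ell)}\log^4k\,\log n\cdot\OPT$. The running time is $n^{O(\ell2^\ell)}$ times a polynomial in the input size.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $p\in(1,\infty)$, $\eps>0$, and a rational $\delta\in(0,1)$. It is NP-hard to approximate \fairClu{} within $k^{\frac12(1-\frac1p)-\eps}$, even with three disjoint groups, bounds that follow the $\delta$-rule, and a Euclidean metric.
\end{theorem}

\begin{theorem}\label{thm:overlap}
Fix $p\in(1,\infty]$ and $\eps>0$. It is NP-hard to approximate \fairClu{} within $k^{1-\frac1p-\eps}$, even with four groups, all $\beta_i=\frac12$, and all $\alpha_i\in\{\frac12,1\}$.
\end{theorem}

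For the sum of squared distances, the factor in Theorem~\ref{thm:hard} becomes $k^{1/2-\eps}$. Both reductions have $n\le k^{O(1)}$. They also have $k=|F|$, so they apply to the \textsc{Fair $p$-Assignment} problem of~\cite{BCFN}, in which the centers are given.

Dai et al.~\cite[Theorem 1.3 and the remarks after it]{DMV} give a randomized $O(\log k)$-approximation for $p=1$ with no violation. It runs in polynomial time for every fixed $\ell$, whether or not the groups overlap. This completes the following dichotomy.

\begin{corollary}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Fix $\ell\ge4$ and $p\in[1,\infty]$, and consider instances with at most $\ell$ groups and all $\beta_i>0$. For disjoint groups, a randomized polynomial time $\operatorname{polylog}(n)$-approximation exists if and only if $p\in\{1,\infty\}$. For overlapping groups, it exists if and only if $p=1$.
\end{corollary}

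The proof of Theorem~\ref{thm:center} uses one external result, which is also its only source of randomness. Let $\cut_G(A)$ be the total capacity of the edges of $G$ that leave $A$.

\begin{theorem}[R\"acke and Shah~\cite{RS14}; see also~\cite{HMR}]\label{thm:rs}
Given an undirected capacitated graph $G$ on vertex set $V$, one can compute in polynomial time a capacitated tree $T$ with leaf set $V$ and the following property. For every $A\subseteq V$, the minimum cut of $T$ separating $A$ from $V\setminus A$ has capacity between $\cut_G(A)$ and $q\cdot\cut_G(A)$, where $q=O(\log^{3/2}|V|\log\log|V|)$.
\end{theorem}

\section{Algorithm for the \fairCen{} problem}

Round each $\alpha_i$ down, and each $\beta_i$ up, to the nearest fraction with denominator at most $n$. This does not change which sets are fair, and it keeps $\beta_i>0$. The bounds now have a common denominator $\Lambda\le n^{2\ell}$.

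We try every client--facility distance as the value $r$ of $\OPT$ and return the best valid solution found. If there is none, we return a single cluster. It therefore suffices to analyze $r=\OPT$. Fix an optimal solution.

Let $\Gamma$ be the graph on $C$ that joins clients at distance at most $2r$. Every optimal cluster is a clique of $\Gamma$, so every component of $\Gamma$ is a union of optimal clusters. We treat the components separately, and in each we use no more centers than the optimum has clusters there. From now on $C$ denotes one component, and $n$ remains an upper bound on its size. The algorithm has three steps.
\begin{enumerate}
\item Partition $C$ into \emph{sites} of small diameter, and build a capacitated graph $G$ on the sites.
\item Compute a \emph{safe} cluster size for each site (Section~\ref{sec:sizes}).
\item Assign the clients to nearby sites, with exactly these sizes, by a maximum flow (Section~\ref{sec:reduce}).
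\end{enumerate}

\subsection{Reducing \fairCen{} to the choice of cluster sizes}\label{sec:reduce}

\textbf{Cells.}
Choose a maximal set $N\subseteq C$ whose members are pairwise at least $4\ell$ hops apart in $\Gamma$. Put each client in the \emph{cell} of a member of $N$ that is nearest in hops. A cell has diameter $O(\ell r)$. Members of $N$ lie in distinct optimal clusters, so there are no more cells than optimal clusters. If $|N|=1$, we output the fair set $C$ as one cluster, with radius $O(\ell r)$. So assume $|N|\ge2$.

\begin{claim}\label{clm:cell}
Every cell contains at least $\ell$ entire nonempty optimal clusters.
\end{claim}
\begin{proof}
Take a shortest path in $\Gamma$ from $c\in N$ to another member of $N$. Its vertices at $0,2,\dots,2\ell-2$ hops from $c$ are pairwise non-adjacent, so they lie in $\ell$ distinct optimal clusters. Every client of these clusters is at most $2\ell-1$ hops from $c$, and hence at least $2\ell+1$ hops from the rest of $N$.
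\end{proof}

\textbf{Sites.}
Two cells are adjacent if an edge of $\Gamma$ joins them. Distances between cells refer to this adjacency. We group the cells into sites by ball carving~\cite{AP}, in phases.

At the start of a phase, all ungrouped cells are active. While an active cell $x$ exists, let $B_j$ be the set of active cells within distance $4j$ of $x$. Take the least $j\ge0$ with $|B_{j+1}|\le2|B_j|$. Make $B_j$ a site and deactivate $B_{j+1}$.

Here $j\le\log_2k$, so the clients of a site are within $O(\ell r\log k)$ of each other. Each phase groups at least half of the remaining cells, so there are at most $t:=\log_2k+1$ phases. Two sites of the same phase are more than $4$ apart. Hence the cells within distance $2$ of any one cell meet at most $t$ sites.

Let $V$ be the set of sites. For $v\in V$, let $m_v$ be the number of clients in $v$. Let $b_v(Q)$ be the number of these whose group lies in $Q\subseteq[\ell]$.

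The graph $G$ has vertex set $V$ and may have parallel edges. For every cell $x$, say in site $v$, and every other site $w$ that has a cell within distance $2$ of $x$, we add an edge $vw$. Its capacity is the number of clients in $x$, and we say that $v$ \emph{owns} it. The edges owned by $v$ have total capacity at most $tm_v$.

\textbf{Labels.}
A \emph{label} is a set $Q\subseteq[\ell]$ of groups. The largest share of a fair cluster that these groups can take, ignoring integrality, is
\[
\mu(Q):=\min\{\alpha(Q),\,1-\beta([\ell]\setminus Q)\}=\beta(Q)+\min\{(\alpha-\beta)(Q),\,1-\beta([\ell])\}.
\]
The second expression shows that $\mu$ is submodular and strictly increasing. Its values are multiples of $1/\Lambda$, with $\mu(\emptyset)=0$ and $\mu([\ell])=1$.

Call an integer $s\ge0$ \emph{admissible} if some $y\in\mathbb Z^\ell$ has sum $s$ and satisfies $\beta_is\le y_i\le\alpha_is$ for all $i$. The maximum of $y(Q)$ over all such $y$ is
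\[
U_s(Q):=\min\Big\{\sum_{i\in Q}\lfloor\alpha_is\rfloor,\ s-\sum_{i\notin Q}\lceil\beta_is\rceil\Big\}.
\]
For admissible $s,s'$, the sum $s+s'$ is admissible and
\begin{equation}\label{eq:U}
\mu(Q)s-\ell\le U_s(Q)\le\mu(Q)s,\qquad U_s(Q)+U_{s'}(Q)\le U_{s+s'}(Q).
\end{equation}
Moreover,
\begin{equation}\label{eq:inc}
(\ell+1)\big(U_s(Q')-U_s(Q)\big)\ge\big(\mu(Q')-\mu(Q)\big)s\qquad\text{for }Q\subseteq Q'.
\end{equation}
This is trivial if $s=0$ or $Q=Q'$. Otherwise $U_s(Q')-U_s(Q)\ge1$, because every $y_i$ is positive. By~\eqref{eq:U}, the same difference is at least $(\mu(Q')-\mu(Q))s-\ell$. Adding $\ell$ times the first bound to the second gives~\eqref{eq:inc}.

We measure the distance between labels by
\[
\sigma(Q,Q'):=\sum_{P\subseteq[\ell]}\big|\mu(P\cup Q)-\mu(P\cup Q')\big|.
\]
The terms $P=\emptyset$ and $P=Q$ give
\begin{equation}\label{eq:low}
\sigma(Q,Q')\ge|\mu(Q)-\mu(Q')|,\qquad\sigma(Q,Q')\ge\mu(Q\cup Q')-\mu(Q).
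\end{equation}
In particular, $\sigma$ is a metric. Now suppose that $Q$ and $Q'$ both contain $Q^-$ and are both contained in $Q^+$. Each term of $\sigma(Q,Q')$ is at most $\mu(P\cup Q^+)-\mu(P\cup Q^-)$, so submodularity gives
\begin{equation}\label{eq:up}
\sigma(Q,Q')\le2^\ell\big(\mu(Q^+)-\mu(Q^-)\big).
\end{equation}

\begin{definition}[Safe sizes]
A \emph{size vector} $s$ gives each site $v$ an admissible size $s_v$, with $\sum_vs_v=|C|$. A \emph{labeling} $X$ gives each site $v$ a label $X_v$. Writing $c_e$ for the capacity of edge $e$, set
\[
\slack(s,X):=\sum_{v\in V}\big(U_{s_v}(X_v)-b_v(X_v)\big),\qquad\cost_G(X):=\sum_{e=vw\in G}c_e\,\sigma(X_v,X_w).
\]
The size vector $s$ is \emph{$K$-safe} if $\slack(s,X)\ge-K\cost_G(X)$ for every labeling $X$.
\end{definition}

\begin{theorem}\label{thm:reduce}
Given a $K$-safe size vector with $K\ge1$, we can find in polynomial time a fair clustering of $C$ with at most $|V|$ centers and radius $2^{O(\ell)}K\log^2k\,\log n\cdot r$.
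\end{theorem}
\begin{proof}
Let $s$ be the given vector. For each site, open a facility within distance $r$ of one of its clients. Set
\[
M:=2^{2\ell+1}Kt,\qquad I:=\lceil2M\ln(n\Lambda)\rceil+2,\qquad R:=4I.
\]
We allow a client to be assigned to any site within $R$ hops of its own site in $G$. The client is then within $O(R\ell r\log k)$ of the facility opened there, which is the claimed radius.

For $Y\subseteq C$ and $j\ge0$, let $X^j_v$ be the set of groups of those clients of $Y$ whose site is within $j$ hops of $v$ in $G$. Lemma~\ref{lem:hall} below shows that
\begin{equation}\label{eq:hall}
|Y|\le\sum_{v\in V}U_{s_v}(X^R_v)\qquad\text{for all }Y\subseteq C.
\end{equation}

Build a flow network with the following arcs.
\begin{itemize}
\item The source has an arc of capacity $1$ to each client.
\item A client of group $i$ has an arc of infinite capacity to a node $(v,i)$, for each allowed site $v$.
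\item The node $(v,i)$ has an arc of capacity $\lceil\beta_is_v\rceil$ to the sink, and an arc of capacity $\lfloor\alpha_is_v\rfloor-\lceil\beta_is_v\rceil$ to a node $v$.
\item The node $v$ has an arc of capacity $s_v-\sum_i\lceil\beta_is_v\rceil$ to the sink.
\end{itemize}
All capacities are nonnegative because $s_v$ is admissible.

Consider a finite cut, and let $Y$ be the set of clients on its source side. That side contains $(v,i)$ for every $i\in X^R_v$. Whichever side the node $v$ is on, the cut pays at least $U_{s_v}(X^R_v)$ on the arcs leaving the nodes of site $v$. It also pays $|C|-|Y|$ at the source. By~\eqref{eq:hall}, every cut has capacity at least $|C|$, so there is an integral flow of value $|C|$.

The arcs into the sink have total capacity $|C|$, so this flow saturates all of them. Thus site $v$ receives exactly $s_v$ clients, of which between $\lceil\beta_is_v\rceil$ and $\lfloor\alpha_is_v\rfloor$ belong to group $i$. If two sites opened the same facility, their clusters merge and remain fair.
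\end{proof}

\begin{lemma}\label{lem:hall}
Inequality~\eqref{eq:hall} holds.
\end{lemma}
\begin{proof}
Fix $Y$. The labels $X^j_v$ grow with $j$, so the three sequences
\[
W_j:=\sum_vU_{s_v}(X^j_v),\qquad\Psi_j:=\sum_vs_v\,\mu(X^j_v),\qquad\Phi_j:=\sum_vm_v\,\mu(X^j_v)
\]
are nondecreasing. Let $\gamma_j:=\cost_G(X^j)$. We need three estimates.

First, safety gives
\begin{equation}\label{eq:e1}
|Y|\le\sum_vb_v(X^j_v)\le W_j+K\gamma_j.
\end{equation}

Second, apply safety to the labeling that is $[\ell]$ on a set $A\subseteq V$ and $\emptyset$ elsewhere. Do the same for $V\setminus A$. Since $s(V)=m(V)$, we obtain $|s(A)-m(A)|\le2^\ell K\cut_G(A)$. Integrate this over the sets $A=\{v:\mu(X^j_v)>\theta\}$ for $\theta\in[0,1]$, and use~\eqref{eq:low}. This gives
\begin{equation}\label{eq:e2}
|\Psi_j-\Phi_j|\le2^\ell K\gamma_j.
\end{equation}

Third, let $j\ge1$ and let $vw$ be an edge owned by $v$. Both $X^j_v$ and $X^j_w$ lie between $X^{j-1}_v$ and $X^{j+1}_v$. Summing~\eqref{eq:up} over all edges gives
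\begin{equation}\label{eq:e3}
\gamma_j\le2^\ell t\,(\Phi_{j+1}-\Phi_{j-1}).
\end{equation}

Now let $1\le j\le j'\le R$. By~\eqref{eq:inc}, we have $(\ell+1)(W_R-W_j)\ge\Psi_{j'}-\Psi_j$. Combining this with \eqref{eq:e1}--\eqref{eq:e3} and $\ell+1\le2^\ell$,
\begin{align}
(\ell+1)(W_R-|Y|)&\ge\Phi_{j'}-\Phi_j-2^{\ell+1}K(\gamma_j+\gamma_{j'})\notag\\
&\ge\Phi_{j'}-\Phi_j-M(\Phi_{j+1}-\Phi_{j-1})-M(\Phi_{j'+1}-\Phi_{j'-1}).\label{eq:e4}
\end{align}

It remains to choose $j$ and $j'$. Let $h:=2I$ and $g_i:=\Phi_{h+2i}-\Phi_h$. Some $0\le i<I$ satisfies $g_{i+1}-g_i\le g_i/M$. Otherwise $g_1>0$, so $g_1\ge1/\Lambda$, and then $g_I\ge(1+1/M)^{I-1}/\Lambda>n$. This is impossible because $0\le\Phi_j\le n$ for all $j$. For this $i$, the index $j':=h+2i+1$ satisfies
\[
M(\Phi_{j'+1}-\Phi_{j'-1})\le\Phi_{j'}-\Phi_h.
\]
The same argument, applied to $\Phi_h-\Phi_{h-2i}$, gives $1\le j<h$ with
\[
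M(\Phi_{j+1}-\Phi_{j-1})\le\Phi_h-\Phi_j.
\]
With these choices the right side of~\eqref{eq:e4} is nonnegative, so $W_R\ge|Y|$.
\end{proof}

\subsection{Algorithm for finding safe sizes}\label{sec:sizes}

Theorem~\ref{thm:center} follows from Theorem~\ref{thm:reduce} and the next theorem.

\begin{theorem}\label{thm:sizes}
We can find an $O(4^\ell\log^2k)$-safe size vector in time $n^{O(\ell2^\ell)}$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:rs} to $G$. Since $|V|\le k$, we have $q=O(\log^2k)$. Replace the capacity of each tree edge by $\cut_G(A)$, where $A$ is the set of leaves on one side of that edge. By the lower bound in Theorem~\ref{thm:rs}, no capacity increases, so the upper bound still holds. The capacities are now integers.

For a labeling $\tilde X$ of all nodes of $T$, define $\cost_T(\tilde X)$ in the same way as $\cost_G$. Let $X$ be the restriction of $\tilde X$ to the leaves. Apply the triangle inequality along the tree path between the ends of each edge of $G$. This gives $\cost_G(X)\le\cost_T(\tilde X)$. We search for a size vector $s$ such that
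\begin{equation}\label{eq:test}
\slack(s,X)+2\cost_T(\tilde X)\ge0\qquad\text{for every labeling $\tilde X$ of $T$}.
\end{equation}
By Lemma~\ref{lem:opt} below, such a vector exists. By Lemma~\ref{lem:extend} below, every such vector is $(52\cdot4^\ell q)$-safe.

To find one, root $T$, at an internal node if it has one. Consider a node $u$ and admissible sizes for the leaves below $u$, with total at most $|C|$. Let $J_u(Q)$ be the minimum of the terms of~\eqref{eq:test} that belong to the subtree of $u$, over all labelings of the subtree that give $u$ the label $Q$. At a leaf and at an internal node, respectively,
\[
J_v(Q)=U_{s_v}(Q)-b_v(Q),\qquad J_u(Q)=\sum_{u'\text{ child of }u}\min_{Q'}\big(J_{u'}(Q')+2c_{uu'}\,\sigma(Q,Q')\big).
\]
These values, and the partial sums over children, are multiples of $1/\Lambda$. They lie in $[-n,n]$, where the upper bound comes from using the label $Q$ everywhere.

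Call the total size together with the vector $J_u$ the \emph{signature} of these sizes. There are at most $(n+1)(2n\Lambda+1)^{2^\ell}=n^{O(\ell2^\ell)}$ signatures, and the signatures of the children of $u$ determine that of $u$. Working up the tree and adding one child at a time, we list all attainable signatures, with one witness for each. At the root we select a signature with total $|C|$ and $\min_QJ(Q)\ge0$. This is exactly condition~\eqref{eq:test}.
\end{proof}

\begin{lemma}\label{lem:opt}
A $2$-safe size vector exists.
\end{lemma}
\begin{proof}
Attach each nonempty optimal cluster to the cell of one of its clients. Let $O_x$ be the union of the clusters attached to cell $x$. The set $O_x$ is fair, and its clients lie in $x$ or in cells adjacent to $x$. Every nonempty fair set contains every group. So by Claim~\ref{clm:cell}, $O_x$ has at least $\ell$ clients of each group that lie in $x$ itself. Let $s_v$ be the sum of $|O_x|$ over the cells $x$ of $v$. This is a size vector.

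Fix a labeling $X$. Write $X_x$ for the label of the site that contains cell $x$. Write $X_x^+$ for the union of the labels of $x$ and its adjacent cells. \emph{Mark} a client if its group belongs to the label of its cell. There are $\sum_vb_v(X_v)$ marked clients. We claim that the number of marked clients in $O_x$ is at most
\begin{equation}\label{eq:marked}
U_{|O_x|}(X_x)+\big(\mu(X_x^+)-\mu(X_x)\big)|O_x|.
\end{equation}
Each of them has its group in $X_x^+$, so the claim is clear if $X_x^+=X_x$. Otherwise, take $i\in X_x^+\setminus X_x$. At least $\ell$ clients of group $i$ in $O_x$ lie in $x$ and are unmarked. Hence at most $\mu(X_x^+)|O_x|-\ell$ clients of $O_x$ are marked, and~\eqref{eq:U} gives the claim.

Summing~\eqref{eq:marked} over $x$ and using the second part of~\eqref{eq:U},
\[
\slack(s,X)\ge-\sum_x\sum_{c\in O_x}\big(\mu(X_x^+)-\mu(X_x)\big).
\]
Consider a client $c\in O_x$ that lies in cell $y$. Let $Z_y$ be the set of sites that have a cell within distance $2$ of $y$. It includes the sites of $x$ and of all cells adjacent to $x$. By submodularity and~\eqref{eq:low},
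\[
\mu(X_x^+)-\mu(X_x)\le\sum_{w\in Z_y}\big(\mu(X_y\cup X_w)-\mu(X_y)\big)+\big(\mu(X_y)-\mu(X_x)\big)\le2\sum_{w\in Z_y}\sigma(X_y,X_w).
\]
By the definition of $G$, the right side sums over all clients to $2\cost_G(X)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Every labeling $X$ of $V$ extends to a labeling $\tilde X$ of $T$ with $\cost_T(\tilde X)\le26\cdot4^\ell q\cost_G(X)$.
\end{lemma}
\begin{proof}
Map each label $Q$ to the vector $\psi(Q):=(\mu(P\cup Q))_{P\subseteq[\ell]}$, so that $\sigma$ is the $\ell_1$ distance between these vectors.

For each $P$ and each $\theta\in[0,1]$, let $S_{P,\theta}$ be the side of a minimum cut of $T$ whose leaves are exactly $\{v:\mu(P\cup X_v)>\theta\}$. For fixed $P$, use the same cut whenever the leaf sets agree. Define $z_P(u)$ to be the measure of $\{\theta:u\in S_{P,\theta}\}$. Then $z(v)=\psi(X_v)$ at every leaf $v$. Integrating the upper bound of Theorem~\ref{thm:rs} gives
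\[
\sum_{uu'\in T}c_{uu'}\|z(u)-z(u')\|_1\le q\cost_G(X).
\]

We now round $z$ to labels. Let $\rho_Q(u):=\|z(u)-\psi(Q)\|_1$. Draw independent uniform numbers $\xi_Q\in[0,1]$, and give $u$ the label that minimizes the score $\xi_Q+\ln\rho_Q(u)$. Every leaf keeps its label, since that label alone has score $-\infty$.

Fix a tree edge $uu'$. Let $\eta:=\|z(u)-z(u')\|_1$, and let $\rho$ be the least of all the numbers $\rho_Q(u)$ and $\rho_Q(u')$. The label chosen at either end is within $3(\rho+\eta)$ of the vector there. So the two labels are at distance at most $6\rho+7\eta$. If $\rho\le\eta$, this is at most $13\eta$.

If $\rho>\eta$, the distance is at most $13\rho$, and each score changes by at most $\eta/\rho$ from $u$ to $u'$. The labels can then differ only if two scores at $u$ are within $2\eta/\rho$ of each other. There are at most $4^\ell/2$ pairs of scores, and for each pair this has probability at most $4\eta/\rho$.

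In both cases the expected distance between the two labels is at most $26\cdot4^\ell\eta$. Summing over the edges shows that a suitable extension exists.
\end{proof}

\begin{remark}
The assumption $\beta_i>0$ is essential to this proof in two places: inequality~\eqref{eq:inc} and the $\ell$ unmarked clients in Lemma~\ref{lem:opt}. In both places it absorbs the additive rounding error in~\eqref{eq:U}.
\end{remark}

\section{Hardness for three disjoint groups}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{Vertex Cover}. The input is a graph with $m$ edges and no isolated vertices, and a budget $1\le\kappa\le m$. In this section, \emph{cost} means $\sum_cd(c,\phi(c))^p$. Hidden constants depend only on $p$ and $\delta$.

\textbf{Parameters.}
Fix an integer $L\ge3$ with $1-2/L\ge(1-\delta)^2$. Let $H$ be a large multiple of $8L$, polynomial in $m$. Choose integers $g$ and $D$ with
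\[
H^{(p-1)/2}\le g=O(H^{(p-1)/2}),\qquad gH\le D^p=O(gH).
\]
Put $Z:=\frac H4\left(\frac H{8L}\right)^p$. Let $B$ be an integer, polynomial in $H$, with
\[
B\ge4^pZ+4(L+1)mgH+2/\delta.
\]
The three groups are red, blue and white. Their shares of $C$ will be
\[
r_{\rm red}=\frac{1-\delta}{2B+g},\qquad r_{\rm blue}=\frac{1-\delta}{B},\qquad r_{\rm white}=1-r_{\rm red}-r_{\rm blue}.
\]
The $\delta$-rule then gives $\alpha_{\rm red}=1/(2B+g)$, $\alpha_{\rm blue}=1/B$ and $\alpha_{\rm white}=1$. The lower bound is $(1-\delta)^2\alpha_i$ for red and blue, and at most $1-\delta$ for white.

\textbf{Construction.}
Take orthonormal vectors $\ee_u$ for the vertices $u$, $\ee_f$ for the edges $f$, and $\ee_1,\dots,\ee_H$. The table lists the facilities and the clients located at each of them. Here $f$ ranges over the edges incident to $u$, and $i,j\in[H]$. Clients that are neither red nor blue are white.
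\begin{center}
\begin{tabular}{lllll}
\toprule
Facility & Location & Clients & Red & Blue\\
\midrule
root of $u$ & $D\ee_u$ & $(2L+1)B$ & $L$ & $2L+1$\\
path point of $(u,f)$ & $D\ee_u+j\ee_f$ & $(2L+1)B$ & $L$ & $2L+1$\\
leaf of $(u,f)$ & $D\ee_u+H\ee_f+\ee_i$ & $(2L+2)B$ & $L$ & $2L+2$\\
pool & $0$ & $\kappa(2L+1)B$ & $\kappa L$ & $2\kappa L$\\
\bottomrule
\end{tabular}
\end{center}
The root, path points and leaves of $u$ form the \emph{star} of $u$. For each edge $f$, we also place $H$ red \emph{stray} clients at $H\ee_f$, where there is no facility.

Let $n_0$ be the number of clients so far. To obtain the shares $r_i$, choose a polynomially bounded $n\ge n_0/(\delta r_{\rm red})$ for which every $r_in$ is an integer. Put the missing clients of each group at one more facility, the \emph{ballast}, at distance more than $Z$ from every other location. The share of group $i$ in the ballast lies between $r_i-n_0/n$ and $r_i/(1-n_0/n)$, so the ballast is fair. Finally, set $k:=|F|=O(mH)$.

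By the two claims below, the optimal costs in the two cases differ by a factor $\Omega(H^{(p-1)/2}/m)$. Take $H$ to be a sufficiently large polynomial in $m$. The $p$-th root of this factor then exceeds $k^{\frac12(1-\frac1p)-\eps}$.
\end{proof}

\begin{claim}
If there is a vertex cover of size at most $\kappa$, then some solution has cost $O(mH^{(p+3)/2})$.
\end{claim}
\begin{proof}
Start with every non-stray client assigned to its own location. Each root in the cover sends one blue client to the pool.

For each edge $f$, choose an endpoint $u$ in the cover, and let $w:=H((L+1)g-1)$. The root of $u$ sends $w$ white clients to the first path point of $(u,f)$. Each path point sends $w$ of its own white clients to the next one, and the last one divides $w$ white clients equally among the $H$ leaves. Each of these leaves also receives one stray client of $f$.

Every reassigned white client moves distance $1$. The cost is therefore at most
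\[
\kappa D^p+m\big(w(H+1)+H(D+1)^p\big)=O(mgH^2)=O(mH^{(p+3)/2}).
\]

We check the upper bounds, using $(L+1)g\le B/4$.
\begin{itemize}
\item A facility of a star whose group counts are unchanged has size at least $(2L+1)B\ge L(2B+g)$, and its blue share is exactly $1/B$.
\item A root in the cover loses at most $B/4$ clients. Its size stays at least $L(2B+g)$, which suffices for $L$ red and $2L$ blue clients.
\item A leaf that receives clients has size $(L+1)(2B+g)$, with $L+1$ red and $2L+2$ blue clients.
\item The pool has size at least $\kappa(2L+1)B$, with $\kappa L$ red and at most $\kappa(2L+1)$ blue clients.
\end{itemize}

Now consider the lower bounds. Every cluster in a star has at least $L$ red clients, at least $2L$ blue clients, and size at most $(L+1)(2B+g)\le(2L+3)B$. The same holds for the pool with all three numbers multiplied by $\kappa$. So the red and blue shares are at least $(1-2/L)\alpha_i\ge\beta_i$. The white share is at least $1-2/B\ge1-\delta$.
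\end{proof}

\begin{claim}\label{clm:sound}
If there is no vertex cover of size at most $\kappa$, then every solution has cost more than $Z=\Omega(H^{p+1})$.
\end{claim}
\begin{proof}
Suppose a solution has cost at most $Z$. No client enters or leaves the ballast, so we ignore it. Let $n_x$ be the number of clients located at facility $x$, and let $s_x$ be the size of its cluster. Distinct locations are at distance at least $1$, so $|s_x-n_x|\le Z<B$.

Call $x$ \emph{shrunk} if $s_x<n_x$. Each $n_x$ is a multiple of $B$. Hence $x$ can serve at most $n_x/B$ blue clients, and one fewer if it is shrunk. There are $\sum_xn_x/B-\kappa$ blue clients in all, so at most $\kappa$ facilities are shrunk. The vertices whose stars contain a shrunk facility therefore do not form a cover. Fix an edge $f=uv$ such that no facility in the stars of $u$ and $v$ is shrunk.

A client that enters the union of these two stars from outside travels at least $D$. So the nonnegative numbers $s_x-n_x$ sum to at most $Z/D^p$ over the two stars.

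A root or path point has $s_x<(L+1)(2B+g)$, so it serves at most $L$ red clients. A leaf has $s_x<(L+2)(2B+g)$, so it serves at most $L+1$ red clients. It can serve $L+1$ only if $s_x-n_x\ge(L+1)g$. In the two stars, the number of leaves that do so is at most
\[
\frac Z{gD^p}\le\frac Z{g^2H}\le\frac Z{H^p}\le\frac H2.
\]

Let $A$ be the set of locations with positive $\ee_f$-coordinate. It consists of the path points and leaves of $(u,f)$ and $(v,f)$, together with the point $H\ee_f$. If $A$ contains $a$ facilities, then $La+H$ red clients are located in $A$, while at most $La+H/2$ are served there. So at least $H/2$ red clients in $A$ go to facilities with $\ee_f$-coordinate $0$.

Only $2L\cdot\frac H{8L}=\frac H4$ red clients in $A$ have $\ee_f$-coordinate at most $\frac H{8L}$. Thus at least $H/4$ clients travel more than $\frac H{8L}$. The cost exceeds $Z$, a contradiction.
\end{proof}

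\begin{remark}
Claim~\ref{clm:sound} uses only the upper bounds, so the theorem also holds with all $\beta_i=0$.

It also holds when the centers may be arbitrary points of the space. Each of the $k$ facility locations carries more than $4^pZ$ clients, so a solution of cost at most $Z$ has a center within $1/4$ of each. These are all of its $k$ centers. Moving them onto the facility locations multiplies each distance by at most $4/3$.
\end{remark}

\section{Hardness for overlapping groups}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
There are eight types of clients, $(i,+)$ and $(i,-)$ for $i\in[4]$. We call $i$ the \emph{class} of the client. The four groups correspond to the orthogonal sign vectors
\[
(+,+,+,+),\qquad(+,+,-,-),\qquad(+,-,+,-),\qquad(-,+,+,-).
\]
The group of a vector $\chi$ consists of the types $(i,\chi_i)$. All lower bounds are $\frac12$. The upper bound is $1$ for the first group and $\frac12$ for the other three.

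For a set $A$ of clients, let $h_i(A)$ be its number of $(i,+)$ clients minus its number of $(i,-)$ clients. The group of $\chi$ has $\frac12\big(|A|+\langle\chi,h(A)\rangle\big)$ members in $A$. Hence $A$ is fair if and only if $h(A)=x\cdot(1,1,1,1)$ for some integer $x\ge0$.

We reduce from \textsc{4-Dimensional Matching}. The input has four classes of elements, all of the same size, and $m$ quadruples, each with one element from every class. We may assume that every element lies in some quadruple.

Create a vertex for each element and for each quadruple. Join each quadruple to each of its elements by a new path of $H$ unit edges. An element of class $i$ carries one $(i,+)$ client. Each inner vertex of its paths carries one $(i,+)$ and one $(i,-)$ client. All these clients \emph{belong} to that element. Distances are shortest path distances, truncated at $H$. Every vertex is a facility, and $k:=|F|=O(mH)$.

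Suppose a perfect matching exists. On the four paths of each chosen quadruple, shift every $(i,+)$ client one step towards the quadruple. Leave all other clients in place. Every cluster then has $h=0$ or $h=(1,1,1,1)$. At most $4mH$ clients move, each by distance $1$, so the value is at most $(4mH)^{1/p}$.

Conversely, suppose a solution assigns every client within distance less than $H/2$. Then any two clients of a cluster are less than $H$ apart. So the class $i$ clients of a cluster all belong to one element, because clients of different elements of the same class are at distance $H$.

A cluster with $x\ge1$ has clients of all four classes. A path of length less than $H$ between clients of different classes passes through a quadruple vertex, and each client is within distance less than $H$ of at most one such vertex. So the four elements to which the clients of this cluster belong form one of the quadruples.

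The clients that belong to an element of class $i$ have $h_i=1$ in total. Hence exactly one cluster containing any of them has $x\ge1$. The quadruples of the clusters with $x\ge1$ therefore form a perfect matching.

Without a perfect matching, the value is thus at least $H/2$. The gap is $\Omega(H^{1-1/p}/m^{1/p})$, which exceeds $k^{1-\frac1p-\eps}$ when $H$ is a sufficiently large polynomial in $m$.
\end{proof}

\begin{remark}
For fixed $\ell$ and fixed finite $p$, known techniques give a factor $O(k^{1-1/p}\log^{1/p}k)$. Fix the centers as in~\cite{BCFN}. As in~\cite{Vak}, replace $d^p$ on the centers by its shortest path closure, which changes it by a factor of at most $k^{p-1}$. Then run the algorithm of~\cite{DMV}. So the exponent in Theorem~\ref{thm:overlap} is tight, and the exponent in Theorem~\ref{thm:hard} is within a factor of two of the truth.
\end{remark}

\begin{thebibliography}{99}
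\small

\bibitem{AEKM}
S.~Ahmadian, A.~Epasto, R.~Kumar, and M.~Mahdian. Clustering without over-representation. In \emph{KDD}, 2019.

\bibitem{AGGMM}
K.~Andreev, C.~Garrod, D.~Golovin, B.~Maggs, and A.~Meyerson. Simultaneous source location. \emph{ACM Transactions on Algorithms}, 6(1), 2009.

\bibitem{AP}
B.~Awerbuch and D.~Peleg. Sparse partitions. In \emph{FOCS}, 1990.

\bibitem{BCFJ}
S.~Bandyapadhyay, T.~Chen, Z.~Friggstad, and M.~Jamshidian. A constant-factor approximation for pairwise fair $k$-center clustering. In \emph{IPCO}, 2025.

\bibitem{BCFJMV}
S.~Bandyapadhyay, E.~Chlamt\'a\v{c}, Z.~Friggstad, M.~Jamshidian, Y.~Makarychev, and A.~Vakilian. A polynomial-time approximation for pairwise fair $k$-median clustering. arXiv:2405.10378.

\bibitem{BFS}
S.~Bandyapadhyay, F.~V. Fomin, and K.~Simonov. On coresets for fair clustering in metric and Euclidean spaces and their applications. In \emph{ICALP}, 2021.

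\bibitem{BCFN}
S.~K. Bera, D.~Chakrabarty, N.~J. Flores, and M.~Negahbani. Fair algorithms for clustering. In \emph{NeurIPS}, 2019. arXiv:1901.02393.

\bibitem{Bercea}
I.~O. Bercea, M.~Gro{\ss}, S.~Khuller, A.~Kumar, C.~R\"osner, D.~R. Schmidt, and M.~Schmidt. On the cost of essentially fair clusterings. In \emph{APPROX}, 2019. arXiv:1811.10319.

\bibitem{CKR}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM Journal on Computing}, 34(2), 2005.

\bibitem{CMSD}
K.~Cheng, G.~Mo, S.~Song, and H.~Ding. A $(3+\epsilon)$-approximation for fair $k$-means and a matching lower bound. arXiv:2609.07974, 2026.

\bibitem{CKLV}
F.~Chierichetti, R.~Kumar, S.~Lattanzi, and S.~Vassilvitskii. Fair clustering through fairlets. In \emph{NIPS}, 2017.

\bibitem{DMV}
Z.~Dai, Y.~Makarychev, and A.~Vakilian. Fair representation clustering with several protected classes. In \emph{FAccT}, 2022. arXiv:2202.01391.

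\bibitem{HMR}
M.~Henzinger, R.~M\"unk, and H.~R\"acke. An improved quality hierarchical congestion approximator in near-linear time. arXiv:2511.03716, 2025.

\bibitem{Racke}
H.~R\"acke. Minimizing congestion in general networks. In \emph{FOCS}, 2002.

\bibitem{RS14}
H.~R\"acke and C.~Shah. Improved guarantees for tree cut sparsifiers. In \emph{ESA}, 2014.

\bibitem{RS}
C.~R\"osner and M.~Schmidt. Privacy preserving clustering with constraints. In \emph{ICALP}, 2018.

\bibitem{Vak}
A.~Vakilian. Tight approximations for pairwise fair clustering via scalar repair on tree embeddings. arXiv:2611.40409, 2026.

\end{thebibliography}
\end{document}
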